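\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2cm,rmargin=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xh}{\hat{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Optimal Corruption Tolerance of\\ Anchored Convex Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a fixed $x_0\in\R^n$ from $m$ Gaussian magnitude measurements, a fraction $\delta$ of which are altered by an adversary who sees the signal and the measurement vectors. Given an anchor vector at angle $\theta<\pi/2$ from $x_0$, we show that the linear program RobustPhaseMax recovers $x_0$ \emph{exactly} from $m=O(n)$ measurements whenever
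\[
\delta<\delta^*(\theta)=\PP\Bigl(|Z|>\sqrt{2\log\tfrac{2}{1-\sin\theta}}\Bigr),\qquad Z\sim\mathcal N(0,1).
\]
Above $\delta^*(\theta)$, every convex program made of an anchor term and a sum of losses in the measured magnitudes fails, however many measurements it is given. We also determine the exact phase transition of RobustPhaseMax at every oversampling ratio $m/n$, for every anchor and every penalty.
\end{abstract}

\section{Introduction}

Magnitude measurements are often subject to gross errors, and a basic property of a phase retrieval method is the number of such errors that it can correct. In the most demanding model, the locations and values of the errors are chosen with knowledge of the signal and of the measurement vectors. This paper determines how many errors can be corrected in this model by an anchored convex program in the natural parameter space.

Anchored programs originate with PhaseMax, due to Bahmani and Romberg \cite{BR} and to Goldstein and Studer \cite{GS}, which maximizes the correlation with a rough guess $\phi$ of the signal under upper bounds on the magnitudes. Its phase transition for uncorrupted data was found in \cite{DTL,SAH}, and anchored regression \cite{BR2} extends the idea to other convex measurement functions. Hand and Voroninski \cite{HV} introduced RobustPhaseMax, in which the constraints may be violated at a linear cost. They proved exact recovery from $m\ge cn$ Gaussian measurements with $\delta m$ adversarial errors, provided that $\|\phi-x_0\|_2<0.5\|x_0\|_2$ and that the penalty lies in a window proportional to $\|x_0\|_2/m$. Their constants $c$ and $\delta$ are unspecified, and no converse is given.

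Explicit adversarial fractions are known for other methods. An $\ell_1$ version of PhaseLift, which has order $n^2$ variables, corrects a small constant fraction of errors \cite{Hand}, and Huang, Li and Xu \cite{HLX1} obtained the value $0.1185$ for robust PhaseLift. The same authors \cite{HLX2} proved that the global minimizer of the nonconvex least absolute deviation objective has the sharp threshold $0.2043$ for amplitudes and $0.1185$ for intensities. For linear measurements, Dwork, McSherry and Talwar \cite{DMT} showed that the threshold of $\ell_1$ decoding is $0.239$. All of these thresholds refer to a sufficiently large ratio $m/n$. Iterative methods for phase retrieval with outliers, under several corruption models, are analyzed in \cite{ZCL,DR,KL,DB}.

We prove three results. First, we find the region of anchors, penalties and corruption levels in which RobustPhaseMax succeeds from $O(n)$ measurements. Every anchor that is positively correlated with $x_0$ is admissible, and the best penalty gives the fraction $\delta^*(\theta)$. Second, we show that no other choice of convex loss or anchor term does better, at any angle. Third, we give the exact threshold of RobustPhaseMax at each finite ratio $m/n$.

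The first result is a concentration argument in the spirit of \cite{DMT,HV}. The second rests on an explicit attack, which exploits the fact that measurements of large magnitude are the least likely to resist a move toward the anchor. The third uses the Parisi-type formula for the spherical perceptron. That formula is not ours. Its zero temperature form appears as a conjecture in Montanari and Zhou \cite{MZ}, it was proved at positive temperature for bounded potentials in \cite{OAI}, and further recent work, including random Lipschitz potentials, is reviewed in \cite{CM}. For completeness we prove the version that we need, following the maximum principle argument of Mourrat \cite{Mourrat} and the cavity scheme of \cite{ASS}.

\section{Main result}

Fix $x_0\in\R^n\setminus\{0\}$ and put $\xh=x_0/\|x_0\|_2$. Let $A$ have independent rows $a_i\sim\mathcal N(0,I_{n\times n})$, $i=1\ldots m$, and let $b=|Ax_0|+\eta$. For an anchor $\phi\in\R^n$ and a penalty $\lambda>0$, RobustPhaseMax is
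\begin{equation}\label{RPM}
\max_{x\in\R^n,\ e\in\R^m}\ \ip{\phi}{x}-\lambda\sum_{i=1}^m e_i
\quad\text{s.t.}\quad |\ip{a_i}{x}|\le b_i+e_i,\quad e_i\ge0,\quad i=1\ldots m.
\end{equation}
It depends on $\phi$ and $\lambda$ only through $\phi/(\lambda m)$. We call $\eta$ \emph{$\delta$-sparse} if $|\supp\eta|\le\delta m$, and we write $t_\pm=\max(\pm t,0)$. Let $Z\sim\mathcal N(0,1)$ and $\kappa=1/\sqrt{2\pi}$. For $\delta\in(0,1)$, define $t_\delta$ by $\PP(|Z|>t_\delta)=\delta$, and set
\[
T(\delta)=\E\bigl[|Z|\one_{|Z|>t_\delta}\bigr]=2\kappa e^{-t_\delta^2/2},\qquad
\Gamma(v,\delta)=\kappa-T(\delta)-\|v-\kappa\xh\|_2 .
\]

\begin{theorem}\label{thm:region}
Let $\delta\in(0,1)$, $\eps>0$ and $m\ge16n/\eps^2$. With probability at least $1-e^{-\eps^2m/8}$, the following holds simultaneously for all $\delta$-sparse $\eta$ and all $\phi,\lambda$ with $\Gamma:=\Gamma(\phi/(\lambda m),\delta)>\eps$. For $b=|Ax_0|+\eta$, the unique maximizer of \eqref{RPM} is $(x_0,\eta_-)$. For $b=|Ax_0|+\eta+\nu$ with any $\nu\in\R^m$, every maximizer satisfies
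\[
\|x-x_0\|_2\le\frac{\|\nu\|_1}{(\Gamma-\eps)m}.
\]
Conversely, if $\phi,\lambda$ are deterministic and $\Gamma\le-\eps$, then with probability tending to one as $m\to\infty$ there is a $\delta$-sparse $\eta$ for which no maximizer has $x=x_0$.
\end{theorem}

If $\|\phi-x_0\|_2\le r\|x_0\|_2$ and $\lambda=M\|x_0\|_2/m$ with $M\ge\sqrt{2\pi}$, then $\Gamma\ge(1-r)/M-T(\delta)$. So Theorem \ref{thm:region} contains the main theorem of \cite{HV}, with any $r<1$ in place of $0.5$. More generally, if the angle between $\phi$ and $x_0$ is at most $\theta<\pi/2$, the choice
\[
\lambda=\frac{\sqrt{2\pi}\,\|\phi\|_2}{m\cos\theta}
\qquad\text{gives}\qquad \Gamma\ge\kappa(1-\sin\theta)-T(\delta).
\]
This choice does not involve $\|x_0\|_2$, and the right side is positive exactly when
\[
\delta<\delta^*(\theta):=\PP\Bigl(|Z|>\sqrt{2\log\tfrac{2}{1-\sin\theta}}\Bigr).
\]
The anchors of \cite{HV} have angle below $\pi/6$, and $\delta^*(\pi/6)\approx0.096$. The value $\delta^*(\theta)$ exceeds $0.1185$ when $\sin\theta\le0.4$ and exceeds $0.2043$ when $\sin\theta\le0.1$. It tends to $0.239$ as $\theta\to0$. The results of \cite{HLX1,HLX2}, in contrast, need no anchor.

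Our second theorem shows that $\delta^*(\theta)$ is a limit of the whole approach. An \emph{anchored convex program} is a problem
\begin{equation}\label{ACP}
\min_{x\in\R^n}\ \cR(x)+\sum_{i=1}^m\ell(\ip{a_i}{x},b_i),
\end{equation}
where $\cR$ is convex and depends only on $\ip{\phi}{x}$ and $\|x\|_2$, and $\ell(\cdot,b)$ is even and convex for each $b\ge0$. Both functions may take the value $+\infty$, and the dependence of $\ell$ on $b$ is arbitrary. The class includes PhaseMax, anchored regression for amplitudes or intensities, their versions with a term $\|x-\phi\|_2^2$, and RobustPhaseMax, for which $\ell(t,b)=\lambda(|t|-b)_+$.

\begin{theorem}\label{thm:optimal}
Let $\phi$ be deterministic and make an angle $\theta\in(0,\pi/2)$ with $x_0$, and let $\delta>\delta^*(\theta)$. With probability tending to one as $m\to\infty$, uniformly in $n\ge2$, the following holds simultaneously for all anchored convex programs. There is a $\delta$-sparse $\eta$, with $b=|Ax_0|+\eta\ge0$, such that $x_0$ is not the unique minimizer of \eqref{ACP}.
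\end{theorem}

Since the statement is simultaneous, it applies even when $\cR$ and $\ell$ are tuned with knowledge of $A$ and $x_0$.

Finally, we give the threshold of RobustPhaseMax when $m/n\to\alpha$. Let $\gamma\ge0$ be a nondecreasing step function on $[0,1)$, equal to $\gamma_j$ on $[q_j,q_{j+1})$, where $0=q_0<\dots<q_{k+1}=1$. For $F:\R\to\R$, define $\Phi_\gamma(F)=F_{(0)}(0)$ by the recursion
\begin{equation}\label{recursion}
F_{(k+1)}=F,\qquad F_{(j)}(x)=\frac1{\gamma_j}\log\E_Z\exp\Bigl(\gamma_jF_{(j+1)}\bigl(x+\sqrt{q_{j+1}-q_j}\,Z\bigr)\Bigr),
\end{equation}
where a step with $\gamma_j=0$ is a plain expectation. For a random Lipschitz function $F$, put $F^c(x)=\sup_y\{F(y)-(x-y)^2/(2c)\}$ and
\[
\cP(F)=\inf_{c>0,\ \gamma}\Bigl\{\E\,\Phi_\gamma(F^c)+\frac1{2\alpha}\int_0^1\frac{dt}{c+\int_t^1\gamma}\Bigr\}.
\]
For $\tau\in\R$, a unit vector $w\in\R^3$, and independent standard Gaussians $Z_1,Z_2$, let
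\[
f_\tau(y)=\delta\tau+(|y|-\tau)_+-y_+,\qquad F_{w,\tau}(x)=f_\tau\bigl(w_1|Z_1|+w_2Z_2+w_3x\bigr),
\]
and define
\begin{equation}\label{Delta}
\Delta=\Delta_\alpha(v_1,v_2,\delta)=-\max_{\|w\|_2=1}\Bigl\{v_1w_1+v_2w_2+\inf_{\tau\in\R}\cP(F_{w,\tau})\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Fix $\alpha>0$, $\delta\in(0,1)$, $\rho\ge0$ and $v_1,v_2\in\R$. Let $n\to\infty$ with $m/n\to\alpha$, and let $v=v_1\xh+v_2\xh'$ for a deterministic unit vector $\xh'\perp\xh$. Consider the event that $(x_0,\eta_-)$ is the unique maximizer of \eqref{RPM} for all $\delta$-sparse $\eta$ and all $\phi,\lambda$ with $\|\phi/(\lambda m)-v\|_2\le\rho$. For some $c>0$ and all large $n$, this event has probability at least $1-e^{-cm}$ if $\Delta>\rho$, and at most $e^{-cm}$ if $\Delta<\rho$.

Moreover, $\Gamma(v,\delta)-\alpha^{-1/2}\le\Delta\le\Gamma(v,\delta)$. If $\alpha>1$ and $\delta_c=\sup\{\delta:\Delta>\rho\}$, with $\sup\emptyset=0$, then $\Delta>\rho$ for all $\delta<\delta_c$ and $\Delta<\rho$ for all $\delta>\delta_c$.
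\end{theorem}

The case $\rho=0$ describes an anchor that is independent of $A$. The case $v_2=0$, $\rho>0$ describes an anchor of which only the accuracy is known, as in \cite{HV}.

We note two limits of these results. Theorem \ref{thm:optimal} says nothing about methods that update the anchor, or whose loss depends on $\ip{a_i}{\phi}$. Also, it shows that RobustPhaseMax is optimal when $m/n$ may be a large constant. We do not know whether it is the best anchored convex program at each fixed ratio.

\section{Proofs}

Let $z_i=|\ip{a_i}{\xh}|$ and $y_i(h)=\sgn(\ip{a_i}{x_0})\ip{a_i}{h}$. Then
\begin{equation}\label{ydecomp}
y_i(h)=z_i\ip{\xh}{h}+\ip{\tilde g_i}{h},
\end{equation}
where the $\tilde g_i$ are independent standard Gaussian vectors in $\xh^\perp$, independent of the $z_i$. For a unit vector $h$, the variable $|y_i(h)|$ has the law of $|Z|$, and $\E\,y_i(h)_+=\kappa(1+\ip{\xh}{h})$. Define
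\[
G(h)=\frac1m\Bigl[\sum_{i=1}^m y_i(h)_+-\max_{|\Omega|\le\delta m}\sum_{i\in\Omega}|y_i(h)|\Bigr],\qquad
\Delta_n(v)=\min_{\|h\|_2=1}\{G(h)-\ip vh\}.
\]
The function $f_\tau$ is $1$-Lipschitz. The minimum over $\tau$ of $\sum_if_\tau(y_i(h))$ is attained at the $(\lfloor\delta m\rfloor+1)$th largest $|y_i(h)|$, which is at most $\|Ah\|_2/\sqrt{\delta m}$. Evaluating there gives
\begin{equation}\label{dual}
-G(h)\le\min_\tau\frac1m\sum_{i=1}^mf_\tau(y_i(h))\le-G(h)+\frac{\|Ah\|_2}{m\sqrt{\delta m}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:region}]
We first reduce recovery to the sign of $\Delta_n(v)$, where $v=\phi/(\lambda m)$. The optimal slack for a given $x$ is $e_i=(|\ip{a_i}{x}|-b_i)_+$, which equals $(\eta_i)_-$ at $x_0$. Thus \eqref{RPM} maximizes
\[
J_b(x)=\ip\phi x-\lambda\sum_i(|\ip{a_i}{x}|-b_i)_+ .
\]
We have $|\ip{a_i}{x_0+h}|\ge|\ip{a_i}{x_0}|+y_i(h)$. So, from $x_0$ to $x_0+h$, the $i$th slack increases by at least $y_i(h)_+$ if $\eta_i=0$, and by at least $-y_i(h)_-=y_i(h)_+-|y_i(h)|$ in any case. Hence
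\begin{equation}\label{sharp}
J_b(x_0+h)-J_b(x_0)\le-\lambda m\,\Delta_n(v)\|h\|_2\qquad\text{for all $h$ and all $\delta$-sparse $\eta$}.
\end{equation}
If $\Delta_n(v)>0$, recovery is therefore exact for all such $\eta$. If $\Delta_n(v)<0$, take $h$ and $\Omega$ attaining the extrema. For $i\in\Omega$, set $b_i=0$ if $y_i(h)<0$, and $b_i=2|\ip{a_i}{x_0}|$ otherwise. For small positive multiples of $h$, all the bounds on the slacks are then equalities, so $x_0$ does not maximize $J_b$.

Next, we bound $\Delta_n(v)$. Let $f=f_{t_\delta}$. For unit $h$,
\begin{equation}\label{meanf}
\E f(y_i(h))=T(\delta)-\kappa(1+\ip\xh h),\qquad\text{so}\qquad \max_{\|h\|_2=1}\{\E f(y_i(h))+\ip vh\}=-\Gamma(v,\delta).
\end{equation}
By \eqref{dual}, $\Delta_n(v)\ge\Gamma(v,\delta)-D$ for all $v$, where
\[
D=\sup_{\|h\|_2=1}\frac1m\sum_i\bigl[f(y_i(h))-\E f(y_i(h))\bigr].
\]
Symmetrization and the contraction principle \cite[Chapter 11]{BLM} give $\E D\le2\sqrt{n/m}\le\eps/2$. By \eqref{ydecomp}, $D$ is an $m^{-1/2}$-Lipschitz function of a standard Gaussian vector. Thus $D\le\eps$ with probability at least $1-e^{-\eps^2m/8}$, and exact recovery follows from \eqref{sharp}. Adding $\nu$ to $b$ changes the $i$th slack, at every $x$, by an amount between $0$ and $-\nu_i$. This adds at most $\lambda\|\nu\|_1$ to the right side of \eqref{sharp}, which proves the error bound.

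For the converse, let $h$ attain the maximum in \eqref{meanf}. By the law of large numbers,
\begin{equation}\label{lln}
\Delta_n(v)\le G(h)-\ip vh=\Gamma(v,\delta)+o(1)\quad\text{in probability as }m\to\infty.
\end{equation}
So $\Delta_n(v)<0$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By rescaling, assume $\|x_0\|_2=1$. Let $h\perp\phi$ be the unit vector with $x_0=\cos\theta\,\phi/\|\phi\|_2-\sin\theta\,h$. The function $\cR$ takes the same value at $x_0$ and at $x_0+2\sin\theta\,h$, so by convexity
\begin{equation}\label{reg}
\cR(x_0+\eps h)\le\cR(x_0)\qquad\text{for }0\le\eps\le2\sin\theta.
\end{equation}
We will corrupt $b$ so that the loss does not increase along $h$ either. Write $y_i=y_i(h)$. The pairs $(z_i,y_i)$ are independent copies of a pair $(z,y)$ for which, given $z$, $y\sim\mathcal N(-z\sin\theta,\cos^2\theta)$.

First, we construct an event that does not depend on the program. Since $\theta>0$ and $T(\delta^*(\theta))=\kappa(1-\sin\theta)$, we can choose $\delta'\in(\delta^*(\theta),\delta)$ with $T(\delta')<\kappa(1+\sin\theta)$. Put $t=t_{\delta'}$ and
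\[
\psi_1(y)=y\,\one_{\{0<y\le t\}\cup\{y<-t\}},\qquad\psi_2(y)=y-\psi_1(y).
\]
Both functions are nonpositive for $y<0$ and nonnegative for $y>0$. As $\psi_1(y)=y_+-|y|\one_{|y|>t}$,
\[
\E\psi_1(y)=\kappa(1-\sin\theta)-T(\delta')<0,\qquad \E\psi_2(y)=T(\delta')-\kappa(1+\sin\theta)<0 .
\]
Let $B$ be so large that $\delta'+\PP(z>B)<\delta$ and $\E[\psi_l(y)\mid z\le B]<0$ for $l=1,2$.

The joint density of $(z,y)$ is a function of $z$, times a function of $y$, times $\exp(-zy\sin\theta/\cos^2\theta)$. Therefore, for $0\le u\le B$, the function $\pi(y)=\PP(z>u\mid y,\ z\le B)$ is nonincreasing. It follows that $\psi_l(y)(\pi(y)-\pi(0))\le0$, and so
\begin{equation}\label{mlr}
\E[\psi_l(y)\one_{z>u}\mid z\le B]\le\pi(0)\,\E[\psi_l(y)\mid z\le B]\le0 .
\end{equation}

Relabel the measurements so that $z_1<\dots<z_m$. Let $k$ be the number of $z_i$ that are at most $B$, and let $S=\sum_{i>k}y_i$ and $\Omega=\{i:|y_i|>t\text{ or }i>k\}$. Consider the conditions
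\begin{align}
&|\Omega|\le\delta m,\quad 0<k<m,\label{E1}\\
&\sum_{i=j}^k\psi_l(y_i)+\frac S2\le0\quad\text{for all }j\le k,\ l=1,2,\label{E2}\\
&\sum_{i=j}^my_i<0\quad\text{for all }j>k.\label{E3}
\end{align}
The probability of \eqref{E1} tends to one by the law of large numbers. So does that of \eqref{E2}. Indeed, $S/m\to\E[y\one_{z>B}]<0$, while by \eqref{mlr} and the Glivenko--Cantelli theorem the sums in \eqref{E2} are at most $o(m)$, uniformly in $j$. Given the $z_i$, a sum of $r$ terms in \eqref{E3} is Gaussian with mean at most $-rB\sin\theta$ and variance $r\cos^2\theta$. So \eqref{E3} fails with probability at most $\sum_{r\ge1}\exp(-rB^2\tan^2\theta/2)$. Since $B$ may be arbitrarily large, it suffices to defeat every program when \eqref{E1}--\eqref{E3} hold.

Second, we construct the corruption. We only use values $b_i\in\{z_1,\dots,z_m\}$. If $\ell(z_i,z_j)=\infty$ for some $i,j$, then setting $b_i=z_j$ makes $x_0$ infeasible, and we are done. Otherwise, each $\ell(\cdot,z_j)$ is finite, convex and nondecreasing on $[0,z_m]$. By \eqref{E3}, $y_m<0$. Hence for small $\eps\in(0,2\sin\theta)$, the intervals with endpoints $z_i$ and $z_i+\eps y_i$ are disjoint and lie in $[0,z_m]$. The chord slopes
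\[
d_i(b)=\frac{\ell(z_i+\eps y_i,b)-\ell(z_i,b)}{\eps y_i},\qquad b\in\{z_1,\dots,z_m\},
\]
are then nonnegative and nondecreasing in $i$. The same is true of $U_i=\max_bd_i(b)$ and $L_i=\min_bd_i(b)$.

For $i\in\Omega$, choose $b_i$ to minimize $d_i(b_i)y_i$. For $i\notin\Omega$, keep $b_i=z_i$. Checking the four ranges of $y_i$ separated by $-t$, $0$ and $t$ gives
\[
d_i(b_i)y_i\le U_i\psi_1(y_i)+L_i\psi_2(y_i)\quad\text{for }i\le k,\qquad d_i(b_i)y_i\le U_iy_i\quad\text{for }i>k.
\]
By \eqref{E3} and summation by parts, $\sum_{i>k}U_iy_i\le U_{k+1}S\le(U_k+L_k)S/2$. With $U_0=L_0=0$, a second summation by parts gives
\begin{align*}
\sum_{i=1}^md_i(b_i)y_i\le{}&\sum_{j=1}^k(U_j-U_{j-1})\Bigl(\sum_{i=j}^k\psi_1(y_i)+\frac S2\Bigr)\\
&+\sum_{j=1}^k(L_j-L_{j-1})\Bigl(\sum_{i=j}^k\psi_2(y_i)+\frac S2\Bigr)\le0,
\end{align*}
where the last step uses \eqref{E2}. Since $|\ip{a_i}{x_0+\eps h}|=z_i+\eps y_i$, the left side is $1/\eps$ times the change in the total loss from $x_0$ to $x_0+\eps h$. By \eqref{reg}, the objective at $x_0+\eps h$ is no larger than at $x_0$.
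\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write a unit vector as $h=w_1\xh+w_2\xh'+w_3\sigma$, where $\sigma$ is a unit vector orthogonal to $\xh$ and $\xh'$. By \eqref{ydecomp}, \eqref{dual} and Lemma \ref{lem:maxmin} below with $N=n-2$, for each fixed $w$,
\[
\max_\sigma\,(-G(h))\to\inf_\tau\cP(F_{w,\tau})\quad\text{in probability}.
\]
The left side is Lipschitz in $w$ with constant $\|A\|/\sqrt m$, which is bounded with probability tending to one. So the convergence is uniform in $w$, and $\Delta_n(v)\to\Delta$ in probability. By \eqref{ydecomp}, $\Delta_n(v)$ is an $m^{-1/2}$-Lipschitz function of a standard Gaussian vector. Thus any fixed deviation from $\Delta$ has exponentially small probability. The minimum of $\Delta_n(v')$ over $\|v'-v\|_2\le\rho$ is $\Delta_n(v)-\rho$. The first assertion now follows from the reduction in the proof of Theorem \ref{thm:region}.

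The bound $\Delta\le\Gamma$ follows from \eqref{lln}. For the lower bound, take $\gamma=0$, $c=\alpha^{-1/2}$ and $\tau=t_\delta$ in \eqref{Delta}, and use $F^c\le F+c/2$ together with \eqref{meanf}.

It remains to treat $\delta_c$. The quantity $\Delta_n$, and hence $\Delta$, is nonincreasing in $\delta$. So it suffices to show that if $\Delta\ge0$ at $\delta$, then $\Delta$ is strictly larger at every $\delta'<\delta$.

For $\alpha>1$ there is $c_0>0$ such that, with probability tending to one, $\|Ah\|_1\ge c_0m$ for all unit $h$. Indeed, the volume of the $\ell_1$ ball gives $\PP(\|Ah\|_1\le4c_0m)\le(9c_0)^m$ for a fixed unit $h$. We apply this on a $c_0$-net of size $(3/c_0)^n$, and use $\|A\|\le3\sqrt m$.

If $\Delta\ge0$, then $G(h)+G(-h)\ge2\Delta_n(v)\ge-o(1)$ for all unit $h$. This says that the $\lfloor\delta m\rfloor$ largest $|y_i(h)|$ sum to at most $\|Ah\|_1/2+o(m)$. The remaining ones sum to at least $(c_0/2-o(1))m$, so each of the $\lfloor\delta m\rfloor$ largest is at least $c_0/2-o(1)$. Passing from $\delta$ to $\delta'$ thus increases $G(h)$ by at least $(\delta-\delta')c_0/2-o(1)$, uniformly in $h$.
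\end{proof}

We now prove the lemmas behind Theorem \ref{thm:exact}. Let $\mu_N$ be the uniform probability measure on $S^{N-1}$. Call a random function $F$ \emph{regular} if it is smooth, each of its derivatives of order at least one is bounded by a deterministic constant, and $\E F(0)^2<\infty$. A \emph{pattern} is an independent copy of $(F,g)$, where $g$ is a standard Gaussian vector independent of $F$.

We identify a probability measure $\zeta$ on $[0,1]$ with its distribution function. Let $\cM$ be the set of finitely supported probability measures on $[0,1)$. For $\zeta\in\cM$, define
\[
D_\zeta(t)=\int_t^1\zeta(u)\,du,\qquad V_F(\zeta)=\E\,\Phi_\zeta(F),\qquad S(\zeta)=\frac12\int_0^1\Bigl(\frac1{D_\zeta(t)}-\frac1{1-t}\Bigr)dt .
\]
The first lemma is the perceptron formula discussed in the introduction. We prove it at the end of the section. The second lemma passes to zero temperature and exchanges the minimum over $\tau$ with the maximum over the sphere.

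\begin{lemma}\label{lem:perceptron}
Let $F$ be regular, let $(F_i,g_i)$ be patterns in $\R^N$, and let $m/N\to\alpha\in(0,\infty)$. Then, in probability,
\[
\frac1N\log\int\exp\Bigl(\sum_{i=1}^mF_i(\ip{g_i}\sigma)\Bigr)d\mu_N(\sigma)\to\inf_{\zeta\in\cM}\{\alpha V_F(\zeta)+S(\zeta)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:maxmin}
Fix $w$ and $\delta$, and let $m/N\to\alpha$. Let $F_{i,\tau}$ be the function $F_{w,\tau}$ formed from independent copies $(Z_{i1},Z_{i2})$ of $(Z_1,Z_2)$, and let the $g_i\sim\mathcal N(0,I_{N\times N})$ be independent of these and of each other. Then, in probability,
\[
\max_{\sigma\in S^{N-1}}\min_{\tau\in\R}\frac1m\sum_{i=1}^mF_{i,\tau}(\ip{g_i}\sigma)\to\inf_\tau\cP(F_{w,\tau}).
\]
\end{lemma}

\begin{proof}
For $\beta\ge2$ and a random $2$-Lipschitz function $F$ with $\E|F(0)|<\infty$, put
\[
\cP_\beta(F)=\frac1\beta\inf_{\zeta\in\cM}\Bigl\{V_{\beta F}(\zeta)+\frac{S(\zeta)}\alpha\Bigr\}=\inf_{\zeta\in\cM}\Bigl\{\E\,\Phi_{\beta\zeta}(F)+\frac{S(\zeta)}{\alpha\beta}\Bigr\}.
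\]
We claim that
\begin{equation}\label{zerotemp}
\cP(F)\le\cP_\beta(F)+\frac2\beta+\frac{\log(1+\beta^2)}{2\alpha\beta},\qquad\limsup_{\beta\to\infty}\cP_\beta(F)\le\cP(F).
\end{equation}
For the first bound, take $\gamma=\beta\zeta$ and $c=1/\beta$. Then $F^c\le F+2c$, and $D_\zeta(t)\le1-t$ implies
\[
\frac1{c+\beta D_\zeta(t)}\le\frac1{\beta D_\zeta(t)}-\frac1{\beta(1-t)}+\frac1{c+\beta(1-t)}.
\]
For the second, fix $(\gamma,c)$ and let $q=1-c/\beta$. Take $\beta\zeta=\gamma$ on $[0,q)$ and $\zeta=1$ on $[q,1]$. The first step of \eqref{recursion} produces $\beta^{-1}\log\E_Z\exp(\beta F(x+\sqrt{c/\beta}\,Z))$, which tends to $F^c(x)$ uniformly, by Laplace's method. Each step of the recursion is $1$-Lipschitz in the supremum norm, so $\E\Phi_{\beta\zeta}(F)\to\E\Phi_\gamma(F^c)$. Also,
\[
\frac{S(\zeta)}\beta=\frac12\int_0^q\frac{dt}{c+\int_t^q\gamma}+\frac{\log(c/\beta)}{2\beta}\to\frac12\int_0^1\frac{dt}{c+\int_t^1\gamma}.
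\]
This proves \eqref{zerotemp}.

Now let $\chi(x)=\beta^{-1}\log(1+e^{\beta x})$, and replace $f_\tau$ by
\[
\tilde f_\tau(y)=\delta\tau+\chi\bigl(\chi(y)+\chi(-y)-\tau\bigr)-\chi(y).
\]
This function is within $3/\beta$ of $f_\tau$, is $2$-Lipschitz in $y$, and is convex in $\tau$. The resulting $\tilde F_{w,\tau}$ is regular. Write $\Psi(\sigma,\tau)=m^{-1}\sum_i\tilde F_{i,\tau}(\ip{g_i}\sigma)$. By Lemma \ref{lem:perceptron}, in probability,
\begin{equation}\label{ptau}
\frac1{\beta m}\log\int e^{\beta m\Psi(\sigma,\tau)}d\mu_N(\sigma)\to p(\tau):=\cP_\beta(\tilde F_{w,\tau}).
\end{equation}
The function $p$ is convex. By Jensen's inequality $p(\tau)\ge\E\tilde F_{w,\tau}(Z)$, which tends to infinity with $|\tau|$. So $p$ has a minimizer $\tau_*$. By \eqref{zerotemp}, $p(\tau_*)\to\inf_\tau\cP(F_{w,\tau})$ as $\beta\to\infty$. It is therefore enough to show that $\max_\sigma\min_\tau\Psi$ is asymptotically within $O(\log\beta/\beta)$ of $p(\tau_*)$, where in the lower bound $\tau$ may be restricted to a bounded interval. This restriction is allowed because, as noted before \eqref{dual}, the unsmoothed minimum is attained in a fixed interval $[0,\tau_0]$ for all $\sigma$, with probability tending to one.

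With probability tending to one, $\Psi$ is Lipschitz in $\sigma$ with a constant depending only on $\alpha$. A spherical cap of radius $1/\beta$ has measure at least $(3\beta)^{-N}$. Thus \eqref{ptau} gives the upper bound
\[
\max_\sigma\Psi(\sigma,\tau_*)\le p(\tau_*)+O(\log\beta/\beta)+o(1).
\]

For the lower bound, note that $V_{\beta\tilde F_{w,\tau}}(\zeta)$ has the form $\E\log\langle e^{\beta\tilde F_{w,\tau}}\rangle$, for an average $\langle\cdot\rangle$ that does not depend on $\tau$ (see Lemma \ref{lem:cavity}). Its second derivative in $\tau$ is therefore at most $2\beta^2$, uniformly in $\zeta$. An infimum of such functions is semiconcave. Since $\tau_*$ is a minimizer, there is $C_\beta>0$ with
\[
p(\tau_*\pm\eps)\le p(\tau_*)+C_\beta\eps^2\qquad\text{for all }\eps>0 .
\]
On the set $E_\pm=\{\sigma:\pm\partial_\tau\Psi(\sigma,\tau_*)\ge2C_\beta\eps\}$, convexity gives $\Psi(\sigma,\tau_*)\le\Psi(\sigma,\tau_*\pm\eps)-2C_\beta\eps^2$. By \eqref{ptau} at $\tau_*\pm\eps$, these two sets carry an exponentially small share of the integral at $\tau_*$. Hence some $\sigma\notin E_+\cup E_-$ has $\Psi(\sigma,\tau_*)\ge p(\tau_*)-o(1)$. For this $\sigma$, by convexity again,
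\[
\Psi(\sigma,\tau)\ge p(\tau_*)-2C_\beta\eps(\tau_0+|\tau_*|)-o(1)\qquad\text{for all }\tau\in[0,\tau_0].
\]
Letting $\eps\to0$, and then $\beta\to\infty$, completes the proof.
\end{proof}

The next two lemmas prepare the proof of Lemma \ref{lem:perceptron}. We write $\langle\cdot\rangle$ for the average over independent samples $\sigma^1,\sigma^2,\dots$ from a random probability measure on a sphere, and $R_{jl}=\ip{\sigma^j}{\sigma^l}$. A sequence of such measures satisfies the \emph{Ghirlanda--Guerra identities} asymptotically if, for all $l\ge2$, $p\ge1$ and continuous functions $\varphi$ of the overlaps of $l$ samples,
\begin{equation}\label{GG}
l\,\E\langle\varphi R_{1,l+1}^p\rangle-\E\langle\varphi\rangle\E\langle R_{12}^p\rangle-\sum_{j=2}^l\E\langle\varphi R_{1j}^p\rangle\to0 .
\end{equation}
We use two standard facts from \cite[Chapters 2 and 4]{Pan}.
\begin{enumerate}
\item[(P1)] Let $0<\zeta_0<\dots<\zeta_{k-1}<1$, and let $(\pi_\iota)_{\iota\in\mathbb N^k}$ be the weights of the Ruelle probability cascade with these parameters. Attach independent identically distributed variables to the edges of the tree, and let $Y_\iota$ be a fixed function of the variables on the path to the leaf $\iota$. Integrate out level $j+1$ by the operation $\zeta_j^{-1}\log\E e^{\zeta_j(\cdot)}$, for $j=k-1,\dots,0$. If the result is finite, it equals $\E\log\sum_\iota\pi_\iota e^{Y_\iota}$. The variance of this logarithm is bounded in terms of the $\zeta_j$ alone. Two leaves drawn with weights proportional to $\pi_\iota e^{Y_\iota}$ share at least $j$ edges with averaged probability $1-\zeta_{j-1}$.
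\item[(P2)] In any limit of overlap arrays satisfying \eqref{GG}, the law $\zeta$ of $R_{12}$ is supported on $[0,1]$ and determines the law of the array. Such an array exists for each $\zeta$, and its law is continuous in $\zeta$. For finitely supported $\zeta$, its off-diagonal entries are the overlaps of samples from a Ruelle cascade.
\end{enumerate}

\begin{lemma}\label{lem:cavity}
Let $F$ be regular, or let $F$ be a concave quadratic.
\begin{enumerate}
\item[(a)] $V_F$ extends continuously to all probability measures on $[0,1]$. If \eqref{GG} holds and the law of $R_{12}$ tends to $\zeta$, then for $r$ patterns independent of the random measure,
\[
\E\log\Bigl\langle\exp\sum_{i\le r}F_i(\ip{g_i}\sigma)\Bigr\rangle\to rV_F(\zeta).
\]
\item[(b)] If $F$ is regular, $\zeta\in\cM$ and $D_{\tilde\zeta}\le D_\zeta$ on $[0,1]$, then $V_F(\tilde\zeta)\le V_F(\zeta)$.
\end{enumerate}
\end{lemma}

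\begin{proof}
(a) We may assume $F(0)=0$. Let $Y$ be the sum in the exponent, and let $Y_1,\dots,Y_l$ be its values at $l$ samples. The function $\max(\log x,-B)$ is $e^B$-Lipschitz. By Jensen's inequality, using it in place of the logarithm changes each expectation on the left below by at most $\E(-Y-B)_+$. Hence
\[
\Bigl|\E\log\langle e^Y\rangle-\E\Bigl\langle\log\frac1l\sum_{j\le l}e^{Y_j}\Bigr\rangle\Bigr|\le e^B\Bigl(\frac{\E e^{2Y}}l\Bigr)^{1/2}+2\E(-Y-B)_+ .
\]
The law of $Y$ does not depend on the random measure, so the approximation is uniform. The second term on the left is the mean of a bounded continuous function of the overlaps of $l$ samples. So $\E\log\langle e^Y\rangle$ is a continuous functional of the law of the overlap array. The same argument applies to a cascade, when each sample receives independent Gaussian noise that brings the variance of its field to one. There, by (P1), the functional is computed by \eqref{recursion}, which is additive over independent patterns. Now apply (P2).

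(b) Rounding $\tilde\zeta$ up to a fine grid preserves the hypothesis, so by (a) we may assume that it has finite support. Fix $F$, and let $\zeta_u=\zeta+u(\tilde\zeta-\zeta)$. The recursion \eqref{recursion} is the explicit solution of
\[
\partial_t\Phi+\tfrac12\bigl(\partial_x^2\Phi+\zeta_u(t)(\partial_x\Phi)^2\bigr)=0,\qquad\Phi(1,\cdot)=F.
\]
This solution is smooth in $(x,u)$, with bounded derivatives. Let $dX_t=\zeta_u(t)\partial_x\Phi(t,X_t)\,dt+dW_t$ with $X_0=0$, where $W$ is a Brownian motion. Differentiating the equation in $x$ shows that $\partial_x\Phi(t,X_t)$ is a martingale. Thus $\xi(t)=\E[\partial_x\Phi(t,X_t)^2]$ is nonnegative and nondecreasing. Differentiating the equation in $u$ and applying It\^o's formula gives
\[
2\,\partial_u\Phi(0,0)=\int_0^1(\tilde\zeta-\zeta)(t)\,\xi(t)\,dt=\xi(0)(D_{\tilde\zeta}-D_\zeta)(0)+\int_0^1(D_{\tilde\zeta}-D_\zeta)\,d\xi\le0.\qedhere
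\]
\end{proof}

To obtain \eqref{GG}, we perturb the exponent. Put $s=N^{2/5}$ and $K=\lfloor\log N\rfloor$. For $u\in[0,2]^K$, add $s\sum_{p\le K}u_pX_p(\sigma)$, where the $X_p$ are independent centered Gaussian fields with covariance $\ip\sigma{\sigma'}^p$. Let $L(u)$ be the logarithm of the resulting partition function, and let $\langle\cdot\rangle$ refer to its Gibbs measure. Then $\E L$ is convex, and Jensen's inequality gives
\begin{equation}\label{pert}
0\le\E L(u)-\E L(0)\le2s^2K=o(N).
\end{equation}

The systems below have a fixed or Poisson number of patterns, with mean $O(N)$, and possibly a cascade. In all of them
\begin{equation}\label{var}
\Var L(u)\le CN .
\end{equation}
Indeed, adding one pattern changes $L$ by $\log\langle e^{F(\ip g\sigma)}\rangle$, whose second moment is bounded. So the patterns contribute $O(N)$, by the Efron--Stein inequality or its Poisson version. The perturbation contributes $O(s^2K)$, by Gaussian concentration. The cascade and its fields contribute $O(1)$, by (P1).

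\begin{lemma}\label{lem:gg}
Let $\epsilon_N=N^{-1/4}$. Suppose that \eqref{var} holds, and that $u$ satisfies $\|u-\one\|_2\le1/2$ and
\begin{equation}\label{second}
\E L(u+\epsilon_Ne_p)+\E L(u-\epsilon_Ne_p)-2\E L(u)\le2K^2\sqrt N\qquad\text{for all }p\le K,
\end{equation}
where $e_p$ is the $p$th coordinate vector. Then the Gibbs measures at $u$ satisfy \eqref{GG}.
\end{lemma}

\begin{proof}
Let $L_\pm=L(u\pm\epsilon_Ne_p)$ and $c=(\E L_+-\E L_-)/(2\epsilon_Ns)$. By Jensen's inequality,
\[
\epsilon_Ns\langle|X_p-c|\rangle\le\log2+\max_\pm\bigl(L_\pm-L(u)\mp\epsilon_Nsc\bigr).
\]
Each term in the maximum has mean at most $K^2\sqrt N$ and standard deviation $O(\sqrt N)$. So $\E\langle|X_p-c|\rangle=O(K^2N^{3/4}/s)=o(s)$. By Gaussian integration by parts, $\E\langle\varphi\rangle\E\langle X_p\rangle-\E\langle\varphi X_p(\sigma^1)\rangle$ equals $su_p$ times the left side of \eqref{GG}. This difference is $o(s)$, and $u_p\ge1/2$.
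\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perceptron}]
By \eqref{var}, it suffices to prove convergence of the mean. One pattern changes the mean by $O(1)$, so we may replace $m$ by a Poisson variable of mean $\alpha N$. By \eqref{pert}, we may also add the perturbation. Write $V=V_F$.

\medskip\noindent\emph{Upper bound.} Fix $\zeta\in\cM$. By continuity, we may assume that its atoms are $0=q_0<\dots<q_k<1$ with $k\ge1$. Put $\zeta_j=\zeta(q_j)$, $D_j=D_\zeta(q_j)$ and
\[
Q_j=\int_{[q_j,1]}x\,d\zeta(x)=1-q_j\zeta_{j-1}-D_j>0,\qquad j=1\ldots k.
\]
Take a cascade with parameters $\zeta_0,\dots,\zeta_{k-1}$. For $r\in[0,\infty)^k$, let $Y_\iota=\sum_j\sqrt{r_j}\,\xi_{\iota|j}$, where the $\xi_{\iota|j}$ are independent standard Gaussian vectors in $\R^N$ on the edges of the path to $\iota$. Let $H(\sigma)$ be the sum of the perturbation and the terms of a Poisson number of patterns with mean $tN$. Define
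\[
L(t,r,u)=\log\sum_\iota\pi_\iota\int e^{H(\sigma)+\sqrt N\ip{Y_\iota}\sigma}d\mu_N(\sigma)-\frac N2\sum_jr_j .
\]

First, we show that, uniformly for bounded $r$,
\begin{equation}\label{initial}
\frac1N\E L(0,r,u)+\frac12\sum_jr_jQ_j\le S(\zeta)+o(1).
\end{equation}
By \eqref{pert} we may take $u=0$. Set $c_0=1/D_0\ge1$, $c_j=c_{j-1}+\zeta_{j-1}r_j$ and $\omega(x)=x-1-\log x\ge0$. The spherical average of $e^{\ip Y\cdot}$ increases with the radius. Comparing with a $\mathcal N(0,I/c_k)$ vector therefore gives
\[
\int e^{\sqrt N\ip Y\sigma}d\mu_N\le\frac{e^{\|Y\|_2^2/(2c_k)}}{\PP(\chi_N^2\ge c_kN)}=\exp\Bigl(\frac{\|Y\|_2^2}{2c_k}+\frac N2\omega(c_k)+o(N)\Bigr).
\]
By (P1) and Gaussian integration,
\[
\frac2N\E L(0,r,0)\le\omega(c_k)+\sum_{j=1}^k\frac1{\zeta_{j-1}}\log\frac{c_j}{c_{j-1}}-\sum_{j=1}^kr_j+o(1).
\]
Let $d_j=c_jD_j$, so that $d_0=1$. From $D_{j-1}=D_j+\zeta_{j-1}(q_j-q_{j-1})$ and $D_k=1-q_k$, we get
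\[
2S(\zeta)=\log D_k+\sum_{j=1}^k\frac1{\zeta_{j-1}}\log\frac{D_{j-1}}{D_j},\qquad
r_j(1-Q_j)=c_jq_j-c_{j-1}q_{j-1}+\frac{d_j-d_{j-1}}{\zeta_{j-1}}.
\]
So twice the left side of \eqref{initial} exceeds $2S(\zeta)$ by at most $o(1)$ plus
\[
\omega(d_k)-\sum_{j=1}^k\frac{\omega(d_j)-\omega(d_{j-1})}{\zeta_{j-1}}=-\sum_{j=1}^k\Bigl(\frac1{\zeta_{j-1}}-\frac1{\zeta_j}\Bigr)\omega(d_j)\le0 .
\]
This proves \eqref{initial}.

Second, fix $\eps>0$, and let $(t,r,u)$ maximize
\[
\Theta=\frac1N\E L(t,r,u)+\frac12\sum_jr_jQ_j-t(V(\zeta)+\eps)-\|u-\one\|_2^2
\]
over $[0,\alpha]\times[0,B]^k\times[0,2]^K$. Apply \eqref{initial} with the atoms of $\zeta$ multiplied by a fixed factor slightly above one. Since $\partial_t\E L/N$ is bounded, this gives $\Theta\le C-c\sum_jr_j+o(1)$, with $c,C>0$ independent of $B$. Also $\Theta(0,0,\one)\ge0$. So we can fix $B$ such that the maximizer has all $r_j<B$ for large $N$.

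By \eqref{pert}, the maximizer has $\|u-\one\|_2\to0$. Maximality in $u$ bounds the left side of \eqref{second} by $2\sqrt N$, so \eqref{GG} holds. Let $I_j$ be the indicator that the leaves of two samples share at least $j$ edges. Gaussian integration by parts gives $\partial_{r_j}\E L/N=-\frac12\E\langle R_{12}I_j\rangle$. Maximality in $r_j$ thus implies $\E\langle R_{12}I_j\rangle\ge Q_j$. By (P1), for $x\in[q_{j-1},q_j]$,
\[
\E\langle(R_{12}-x)_+\rangle\ge\E\langle(R_{12}-x)I_j\rangle\ge Q_j-x(1-\zeta_{j-1})=\int(q-x)_+\,d\zeta(q).
\]
The outer inequality is trivial for $x\ge q_k$. The last integral equals $1-x-D_\zeta(x)$. Hence every limit $\tilde\zeta$ of the law of $R_{12}$ satisfies $D_{\tilde\zeta}\le D_\zeta$. By Lemma \ref{lem:cavity},
\[
\frac1N\partial_t\E L=\E\log\langle e^{F(\ip g\sigma)}\rangle\le V(\zeta)+o(1).
\]
So $\partial_t\Theta<0$ at the maximizer for large $N$, which forces $t=0$. By \eqref{initial}, $\Theta(\alpha,0,\one)\le S(\zeta)+o(1)$. As $\eps$ and $\zeta$ are arbitrary, this is the upper bound.

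\medskip\noindent\emph{Lower bound.} Keep $s$ and $K$ as defined by $N$, and let $N^{9/10}\le d\le N$. Let $A_d(u)$ and $B_d(u)$ be the values of $\E L(u)$ in dimensions $d$ and $d+1$ respectively, both with no cascade and a Poisson number of patterns of mean $\alpha d$. Brackets now refer to the system that defines $B_d$. For fixed $\eps\in(0,1]$, let $\psi_\eps(x)=\eps^{-1}e^{-x^2/(2\eps^2)}$.

First, we show that for an independent standard Gaussian $g\in\R^{d+1}$,
\begin{equation}\label{slice}
B_d+\E\log\langle\psi_\eps(\ip g\sigma)\rangle\ge A_d-C\eps^2-o(1),
\end{equation}
with $C$ independent of $\eps$. Write $\sigma=(\sqrt{1-x^2}\,\sigma',x)$, and let $\cZ(x)$ be the integral of the Gibbs weight against $d\mu_d(\sigma')$. Then $\E\log\cZ(0)=A_d$, and we claim that $\E\log\cZ(x)\ge A_d-Cdx^2$.

The covariances of the perturbation on the slices at $x$ and at $0$ differ by $O(s^2K^2x^2)=O(dx^2)$. By Gaussian interpolation, we may use the perturbation of the slice at $0$, at that cost. Next, write a pattern vector as $(g_i',g_i'')$ with $g_i''\in\R$. By the bounds on $F'$ and $F''$,
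\[
\E_{g_i''}F_i\bigl(\sqrt{1-x^2}\ip{g_i'}{\sigma'}+xg_i''\bigr)\ge F_i(\ip{g_i'}{\sigma'})-Cx^2\bigl(1+|\ip{g_i'}{\sigma'}|\bigr).
\]
Since $\E\sup_{\sigma'}\sum_i(1+|\ip{g_i'}{\sigma'}|)=O(d)$, Jensen's inequality for the Gibbs measure of the slice at $0$ proves the claim.

By rotation invariance, the left side of \eqref{slice} is $\E\log\int\varrho(x)\psi_\eps(\|g\|_2x)\cZ(x)\,dx$, where $\varrho$ is the density of one coordinate of $\sigma$ under $\mu_{d+1}$. Let $W=\int\varrho(x)\psi_\eps(\|g\|_2x)\,dx$. As $\varrho$ is nonincreasing in $|x|$, the probability density $\varrho(x)\psi_\eps(\|g\|_2x)/W$ has second moment at most $\eps^2/\|g\|_2^2$. By Jensen's inequality, the left side of \eqref{slice} is at least
\[
\E\log W+A_d-Cd\eps^2\,\E\|g\|_2^{-2}.
\]
Here $\E\|g\|_2^{-2}=1/(d-1)$. Also $W\to\E\psi_\eps(Z)=(1+\eps^2)^{-1/2}$ in probability, and $-\|g\|_2^2/(2d\eps^2)\le\log(\eps W)\le0$. So $\E\log W\to-\frac12\log(1+\eps^2)$, which proves \eqref{slice}. Taking $\eps=1$ gives $B_d-A_d\ge-C$, and hence $A_{d+1}-A_d\ge-C$.

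Second, choose $u\in[0,2]^K$ to maximize the average of $B_d(u)$ over $N^{9/10}\le d<N$, minus $N\|u-\one\|_2^2$. As before, $\|u-\one\|_2\to0$. The second differences in \eqref{second} are nonnegative, and for each $p$ their average over $d$ is at most $2\sqrt N$. By Markov's inequality, \eqref{second} holds for all but a fraction $1/K$ of the values of $d$. The increments $A_{d+1}-A_d$ are bounded below, and their average is $A_N/N+o(1)=O(1)$. So some $d$ satisfies both \eqref{second} and
\[
A_{d+1}-A_d\le A_N/N+o(1).
\]
Pass to a subsequence along which $A_N/N$ tends to its lower limit and the law of $R_{12}$, for this $d$, tends to some $\zeta$. By Lemmas \ref{lem:gg} and \ref{lem:cavity}, $A_{d+1}-B_d\to\alpha V(\zeta)$ and $\E\log\langle\psi_\eps(\ip g\sigma)\rangle\to V_{\log\psi_\eps}(\zeta)$. For a quadratic, \eqref{recursion} is a sequence of Gaussian integrals, and it yields
\[
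-V_{\log\psi_\eps}(\zeta)=S_\eps(\zeta):=\log\eps+\frac12\int_0^1\frac{dt}{\eps^2+D_\zeta(t)}.
\]
By \eqref{slice}, $\liminf A_N/N\ge\alpha V(\zeta)+S_\eps(\zeta)-C\eps^2$.

Finally, $V$ and $S_\eps$ are continuous, so up to an arbitrarily small error we may take $\zeta$ finitely supported. Its image $\zeta^\eps$ under $q\mapsto q/(1+\eps^2)$ lies in $\cM$, and a change of variables gives
\[
S(\zeta^\eps)=S_\eps(\zeta)-\tfrac12\log(1+\eps^2)\le S_\eps(\zeta).
\]
The probability measures on $[0,1]$ form a compact space, so $V(\zeta^\eps)-V(\zeta)\to0$ uniformly in $\zeta$ as $\eps\to0$. Therefore $\liminf A_N/N\ge\inf_{\cM}\{\alpha V+S\}$.
\end{proof}

\end{document}
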